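# A Symplectic Kempf–Ness Theorem for Orbifold Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a unitary representation of a compact Lie group whose GIT quotient has finite quotient singularities. We construct a homeomorphism from the symplectic quotient of $V$ onto a linear symplectic orbifold that is a $C^1$ symplectic embedding on every stratum. In this sense, the symplectic quotient of every coregular representation is a symplectic vector space, and every linear symplectic quotient of dimension four is an orbifold. We prove a similar result for smooth projective quotients. Both follow from a version of Moser's theorem for singular Kähler forms.

## 1 Introduction

Let $K$ be a compact Lie group with complexification $G$, and let $V$ be a unitary $K$-module with quadratic moment map $J$. The symplectic quotient $M_0=J^{-1}(0)/K$ is a union of symplectic manifolds, its strata [23]. The Kempf–Ness theorem identifies the topological space $M_0$ with the affine variety $X=V/\!\!/G$.

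Farsi, Herbig and Seaton [8] asked whether $M_0$ is a symplectic orbifold whenever $X$ is a complex orbifold. For graded regular symplectomorphisms their answer is negative. The circle representations with weights $[-1,1,1]$ and $[-1,1,2]$ have $X=\mathbb C^2$, yet admit no such map to a linear symplectic orbifold. Herbig, Schwarz and Seaton [12] extended this to all circle quotients of dimension at least four with $V^K=0$. For connected $K$ they excluded smooth symplectomorphisms for most representations. The known positive results concern special families, such as two-dimensional torus quotients [8] and certain polar actions [3, 4, 13].

We show that the answer is positive for every compact group if the map is required to be differentiable along the strata and only continuous across them. Our results are as follows.

- If $X$ has finite quotient singularities, there is a homeomorphism from $M_0$ onto a linear symplectic orbifold $\mathbb C^n/\Gamma$ whose restriction to each stratum is a $C^1$ symplectic embedding (Theorem 1).
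- In particular, if $\mathbb C[V]^G$ is a polynomial ring with generators of degrees $d_a$, then $M_0$ is identified with standard $\mathbb C^n$, and the reduced unit ball with the ellipsoid $\sum d_a|z_a|^2\le1$.
- If the GIT quotient of a projective manifold is smooth, the symplectic quotient is identified in the same way with a smooth Kähler manifold (Theorem 2).

For tori, such homeomorphisms can be written down in action-angle coordinates, compare [14]. In general there are no such coordinates, and the strata may be as singular as the discriminant of a reflection group. Two earlier constructions come close to ours. One can smooth a singular Kähler form near its singular set, as Perutz [18] does for symmetric products following Varouchas, but this changes the form on an open set. One can also follow a flow to a singular limit, as Harada and Kaveh [10] do, but the limit map may collapse subsets. Our main task is to prevent collapsing.

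We smooth the reduced Kähler potential by Bergman kernels at the scales $2^{-j}$ and join consecutive smoothings by Moser's method [16]. Near any point, the rescaled steps converge to a map with a circle symmetry. The moment map of this symmetry forces the limit map to be expanding, and this gives injectivity. The smoothing is Demailly's [6], and the comparison of Bergman kernels with those of tangent cones follows Tian [24] and Donaldson and Sun [7]. The composition over all scales is in the spirit of Reifenberg's disk theorem [20].

We do not prove the converse of Theorem 1, except for tori. Section 6 shows that topology alone cannot give it: there is a linear symplectic quotient homeomorphic to $\mathbb R^6$ whose GIT quotient is not an orbifold.

## 2 Basic setup

We write $I$ for the complex structure and put $d^cf=-\frac14\,df\circ I$, so that $dd^c|z|^2$ is the standard symplectic form. A metric on a line bundle is described by its *weight*, the collection of functions $-\log|e|^2$ for local holomorphic frames $e$. We abbreviate plurisubharmonic to psh.

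### 2.1 Background from invariant theory

In the *linear case* we put $M=V$ and $u(v)=|v|^2$.

In the *projective case*, $G$ acts on a projective manifold $P$ with an ample linearized line bundle $\mathcal L$. A $K$-invariant strictly psh weight $u$ on $\mathcal L$ gives a Kähler form $dd^cu$ and a moment map. We put $X=P^{ss}/\!\!/G$. By the equivariant Moser theorem the symplectic quotient does not depend on $u$, so we take $u$ real analytic. After passing to a power, which only rescales the form, $\mathcal L$ descends to a very ample bundle $L$ on $X$. We work on the affine sets $M=\{s\ne0\}$, where $s$ is an invariant section, with $u=-\log|s|^2$.

In both cases let $\pi\colon M\to M/\!\!/G$ be the quotient map and $Z=J^{-1}(0)$. We use the following facts [11, 21, 22].

- The set $Z$ consists of the points that minimize $u$ on the fibres of $\pi$. The map $\pi|_Z$ is proper and induces a homeomorphism $Z/K\to M/\!\!/G$.
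- This homeomorphism maps the orbit type strata diffeomorphically onto the Luna strata.
- The formula $\rho(\pi(v))=u(v)$, $v\in Z$, defines a continuous weight $\rho$ on $X$, the *Kempf–Ness weight*. On each stratum $\rho$ is smooth, and $dd^c\rho$ is the reduced form.
- For $v\in Z$, the map $d\pi$ is an isometry from $((\mathfrak gv)^\perp)^{K_v}$ onto the tangent space of the stratum.

Given positive rational numbers $d_a$, we write $e^\tau\cdot z=(e^{d_1\tau}z_1,\dots,e^{d_n\tau}z_n)$. These maps are called *dilations* for real $\tau$ and *rotations* for imaginary $\tau$. The vector field generating the dilations is denoted by $E$.

**Lemma 1.** *Suppose $V/\!\!/G$ has a finite quotient singularity at its vertex. Then $V/\!\!/G\cong\mathbb C^n/\Gamma$ for a finite group $\Gamma\subset \mathrm U_n$ without reflections, and scalar multiplication by $e^\tau$ lifts to an action $e^\tau\cdot z$ commuting with $\Gamma$.*

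*Proof.* By scaling, the fundamental group $\Gamma$ of the smooth locus equals its local counterpart at the vertex. Let $Y$ be the normalization of $V/\!\!/G$ in the universal cover of the smooth locus. It has a single point over the vertex and is smooth there [19]. A finite cover of $\mathbb C^*$ acts on $Y$, commutes with $\Gamma$, and contracts $Y$ to this point. Hence $\mathbb C[Y]$ is a graded polynomial ring, and we can choose a graded $\Gamma$-stable space of generators. ∎

**Definition 1.** A *symplectic homeomorphism* from a symplectic quotient to a symplectic orbifold is a homeomorphism that maps each connected stratum into a stratum of the orbifold by a $C^1$ embedding preserving the symplectic forms.

This usage differs from that of $C^0$ symplectic topology. The orbifold may have fewer strata than the quotient.

**Theorem 1.** *Let $V$ be a unitary $K$-module such that $V/\!\!/G$ has finite quotient singularities, and let $\Gamma$ and $d_a$ be as in Lemma 1. Then there is a symplectic homeomorphism $M_0\to\mathbb C^n/\Gamma$, where $\mathbb C^n$ has the standard form. It takes the function $|v|^2$ to $\sum_a d_a|z_a|^2$.*

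**Theorem 2.** *In the projective case, suppose that $X$ is smooth. Let $\omega$ be any smooth Kähler form on $X$ in the class of $dd^c\rho$. Then there is a symplectic homeomorphism from the symplectic quotient onto $(X,\omega)$.*

### 2.2 Background from complex analysis

Let $\varphi_0,\varphi_1$ be smooth strictly psh weights on one line bundle. Put $f=\varphi_1-\varphi_0$ and $\varphi_t=\varphi_0+tf$. The *Moser flow* is the flow of $-\frac14\nabla_tf$ for $0\le t\le1$, where the gradient is taken in the Kähler metric of $dd^c\varphi_t$. This vector field contracts $dd^c\varphi_t$ to $-d^cf$, so the flow pulls $dd^c\varphi_t$ back to $dd^c\varphi_0$. Along a trajectory, $f$ has derivative $-4|\dot x|_t^2$. Hence a piece of a trajectory contained in a set $U$ satisfies

$$\Big(\int|\dot x|_t\,dt\Big)^2\le\int|\dot x|_t^2\,dt\le\tfrac14\operatorname{osc}_Uf. \tag{2.1}$$

**Lemma 2.** *Let $\varphi_0,\varphi_1$ be smooth, strictly psh, rotation invariant functions on $\mathbb C^n$ with $\varphi_i/\log|z|\to\infty$ at infinity. Then $E\varphi_i$ is proper, positive away from $0$, and increasing under dilation. Moreover, $E\varphi_t$ is constant along the Moser flow, which therefore consists of diffeomorphisms of $\mathbb C^n$.*

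*Proof.* For $z\ne0$, the function $s\mapsto\varphi_i(e^s\cdot z)$ is strictly convex, bounded as $s\to-\infty$, and superlinear as $s\to\infty$. This gives the first assertion. We have $d^c\varphi(IE)=\frac14E\varphi$. By invariance, $d(E\varphi_t)=-4\iota_{IE}dd^c\varphi_t$. Along the flow, the derivative of $E\varphi_t$ is thus $Ef-4d^cf(IE)=0$. Since $\min(E\varphi_0,E\varphi_1)$ is proper, trajectories do not escape to infinity. ∎

We need two $L^2$ results.

**The Hörmander–Demailly estimate** [5]. Let $Y$ be a pseudoconvex domain or a projective manifold, and let $\varphi$ be a psh weight with $dd^c\varphi\ge\gamma\ge0$, where $\gamma$ is continuous. Let $\bar\partial\chi\wedge s$ be a closed $(n,1)$-form, with $\chi$ smooth and $s$ holomorphic near the support of $\bar\partial\chi$. Suppose that $i\,\partial\bar\chi\wedge\bar\partial\chi\le A\gamma$. Then $\bar\partial\sigma=\bar\partial\chi\wedge s$ has a solution with
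$$\int|\sigma|^2e^{-\varphi}\le A\int_{\operatorname{supp}\bar\partial\chi}|s|^2e^{-\varphi}.$$

**The Ohsawa–Takegoshi theorem** [17]. Let $B$ be a bounded pseudoconvex domain. For every continuous psh $\varphi$ on $B$ and every $x\in B$, there is a holomorphic $f$ with $|f(x)|^2=e^{\varphi(x)}$ and $\int_B|f|^2e^{-\varphi}\le C(B)$.

## 3 Conical weights

We now isolate the properties of the Kempf–Ness weight that we will use.

A *model* consists of a space $\mathbb C^n$ with dilations and coordinates $z=(w,y)$, where $w$ has degree one, and of the following data.

- A polynomial map $g=(w,g'(y))$ with $g^{-1}(0)=\{0\}$, whose components $g_b$ are homogeneous of degrees $e_b>0$. Such a map is finite. We put $\|z\|=\max_b|g_b(z)|^{1/e_b}$ and $B_r=\{\|z\|<r\}$.
- A rotation invariant function $q=|w|^2+q'(y)$ that is homogeneous of degree two and positive away from $0$. On $B_1$ it is required to be Hölder continuous, with $dd^cq\ge c\,dd^c|g|^2$ for some $c>0$.

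**Definition 2.** Let $Y$ be a complex manifold partitioned into complex submanifolds, called strata. Let $\rho$ be a continuous weight on a line bundle $L$ that is smooth on each stratum. We call $\rho$ *conical* if each point of each stratum $S$ has a neighborhood $S_0\subset S$ and a model $(q,g)$ with the following property.

For $p\in S_0$ there are holomorphic charts $\psi_p$, defined on a fixed neighborhood of $0\in\mathbb C^n$ and continuous in $p$, with $\psi_p(0)=p$ and $\psi_p^{-1}(S)=\{y=0\}$. In a suitable frame of $\psi_p^*L$ the weight is a function $\rho_p$. For all small $\delta$, the functions $\rho_{p,\delta}(z)=\delta^{-2}\rho_p(\delta\cdot z)$ satisfy on $B_1$, with constants independent of $p$ and $\delta$:

- **(C1)** $|\rho_{p,\delta}-q|\le C\delta$;
- **(C2)** $dd^c\rho_{p,\delta}\ge c\,dd^c|g|^2$;
- **(C3)** $|\rho_{p,\delta}(z)-\rho_{p,\delta}(z')|\le C|z-z'|^\alpha$, where $\alpha>0$.

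**Proposition 1.** *Let $Y=\mathbb C^n\to X$ be the cover of Lemma 1, or let $Y=X$ be as in Theorem 2. The pullback of the Kempf–Ness weight to $Y$ is conical with respect to the preimages of the Luna strata. In the first case it is itself a model. In the second case the maps $g$ are immersions.*

*Proof.* Fix $v_0\in Z$ and put $H=K_{v_0}$. Write $N=(\mathfrak gv_0)^\perp=N^H\oplus N'$.

By the slice theorem [15, 22], $N'/\!\!/H_{\mathbb C}$ has a finite quotient singularity at its vertex. Lemma 1 gives a cover $\mathbb C^n\to N/\!\!/H_{\mathbb C}$, with $w$ the coordinate on $N^H$. Let $q$ be the pullback of the Kempf–Ness weight of $N$. Let $g'$ consist of homogeneous generators of $\mathbb C[N']^{H_{\mathbb C}}$. If $X$ is smooth, then $g$ is an immersion.

*The charts.* Identify a neighborhood of $v_0$ with a neighborhood of $0$ in $T=T_{v_0}M$, holomorphically and $H$-equivariantly. Consider the maps $\sigma(\nu)=v+\iota\nu$, where $v\in T^H$ is small and $\iota\in\operatorname{Hom}_H(N,T)$ is near the inclusion. Apply the slice theorem with $(v,\iota)$ as additional invariant variables. It shows that the maps $\sigma$ induce a holomorphic family of stratum-preserving open embeddings of a fixed neighborhood of the vertex of $N/\!\!/H_{\mathbb C}$ into $X$. By uniqueness of the local smooth cover [19], this family lifts to a family of charts of $Y$.

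For $p$ in the stratum, choose $v=v(p)\in Z$ over $p$ and an isometry $\iota(p)$ of $N$ onto $(\mathfrak gv)^\perp$, both real analytic in $p$. This defines $\psi_p$. All estimates below are uniform in $p$.

*Condition* (C1). For small $\xi\in\mathfrak h^\perp\subset\mathfrak k$ and $\nu\in N$, Taylor's formula gives
$$u\big(\exp(i\xi)\sigma(\nu)\big)=2\operatorname{Re}h(\nu)+|\nu|^2+2|\xi v|^2+O\big((|\xi|+|\nu|)^3\big). \tag{3.1}$$
Here $h$ is an $H$-invariant holomorphic polynomial of degree at most two. There is no term linear in $\xi$ because $J(v)=0$, and no mixed term because $dJ_v$ vanishes on $(\mathfrak gv)^\perp$.

The polynomial $h$ descends to the quotient, and we put $\rho_p=\rho\circ\psi_p-2\operatorname{Re}h$. Taking $\xi=0$ and a shortest vector $\nu$ over $z$, we obtain $\rho_p(z)\le q(z)+O(\|z\|^3)$.

For the reverse inequality, let $v'\in Z$ lie over $\psi_p(z)$. Since $\pi|_Z$ is proper, we may move $v'$ by $K$ so that $v'=\exp(i\xi)\sigma(\nu)$ with $\xi$ and $\nu$ small. Then $\nu$ lies over $z$. The upper bound and (3.1) give $|\xi|+|\nu|=O(\|z\|)$. As $|\nu|^2\ge q(z)$, it follows that $\rho_p(z)\ge q(z)-O(\|z\|^3)$. This proves (C1), and also
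$$|v'-v|\le C\|z\|. \tag{3.2}$$

*Condition* (C2). Let $f_b$ be the invariant holomorphic function near $v$ with $f_b\circ\sigma=g_b$. It vanishes to order $e_b$ at $v$.

Take $z\in B_1$ in the open stratum and a tangent vector $\zeta$ at $z$. Choose $v'\in Z$ over $\psi_p(\delta\cdot z)$ as in (3.2), and let $\zeta'$ be the corresponding horizontal vector at $v'$. The Levi form of $\rho_{p,\delta}$ on $\zeta$ equals $\delta^{-2}|\zeta'|^2$, whereas
$$|dg_b(\zeta)|=\delta^{-e_b}|df_b(\zeta')|\le C\delta^{-e_b}\delta^{e_b-1}|\zeta'|=C\delta^{-1}|\zeta'|.$$
Thus $\rho_{p,\delta}-c|g|^2$ is psh outside a proper analytic subset. Being continuous, it is psh on $B_1$.

*Condition* (C3). By (C1), the function $(p,\delta,z)\mapsto\rho_{p,\delta}(z)$ extends continuously to $\delta=0$. It is subanalytic on a compact set, since $Z$ and the charts are real analytic, $\pi|_Z$ is proper, and the degrees are rational. Łojasiewicz's inequality [1] shows that it is Hölder continuous.

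Letting $\delta\to0$ shows that $(q,g)$ is a model. In the linear case, the choice $v_0=0$ gives $q=\rho$. ∎

## 4 Moser's theorem for conical weights

We consider a conical weight $\rho$ in one of two situations:

- **(A)** $Y=\mathbb C^n$, the bundle $L$ is trivial, and $\rho$ is itself the function $q$ of a model.
- **(P)** $Y$ is projective, and the maps $g$ are immersions.

**Theorem 3.** *There are a smooth strictly psh weight $\varphi$ on $L$ and a homeomorphism $\Phi\colon Y\to Y$ such that, for every stratum $S$, the map $\Phi|_S$ is a $C^1$ embedding and*
$$(\Phi|_S)^*dd^c\varphi=dd^c(\rho|_S).$$
*In case* (A), *$\varphi$ satisfies the hypotheses of Lemma 2, and $(E\varphi)\circ\Phi=2\rho$. In that case, every linear map that preserves $\rho$ and commutes with dilations also preserves $\varphi$ and commutes with $\Phi$.*

The proof occupies this section. All local constants are uniform in $p\in S_0$.

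### 4.1 Bergman kernels

Let $\mathcal H_k$ be the space of holomorphic $n$-forms $s$ with values in $L^k$ and $\|s\|^2=\int_Y|s|^2e^{-k\rho}<\infty$. Its Bergman kernel is $\mathcal B_k=\sup_{\|s\|=1}|s|^2$.

We use the chart $z\mapsto\psi_p(\delta\cdot z)$, called the *chart of scale $\delta$*, together with the frame of Definition 2. In it, $\mathcal B_k$ is a function $\mathcal K$ times Lebesgue measure. The weight $k\rho$ becomes $m\rho_{p,\delta}$, where
$$m=k\delta^2.$$

**Lemma 3.** *For small $\delta$ and large $m$, we have on $B_{1/2}$*
$$|\log\mathcal K-m\rho_{p,\delta}|\le C\log m,\qquad dd^c\log\mathcal K\ge C^{-1}m\,dd^c|g|^2.$$

*Proof.* Write $\|f\|_1^2=\int_{B_1}|f|^2e^{-m\rho_{p,\delta}}$ and fix $x\in B_{1/2}$. We claim that each holomorphic $f$ on $B_1$ has the same $1$-jet at $x$ as some $s\in\mathcal H_k$ with $\|s\|\le C\|f\|_1$.

Let $\chi$ be a fixed cutoff function of $|g-g(x)|$, equal to $1$ near $x$ and supported in $B_{3/4}\cap\{|g-g(x)|<1\}$. Put $\eta=(n+1)\chi\log|g-g(x)|^2\le0$. Then $dd^c\eta\ge-C\,dd^c|g|^2$, and $\eta$ is bounded on the support of $d\chi$. For large $m$, condition (C2) shows that $k\rho+\eta$ is psh, with curvature at least $\frac12cm\,dd^c|g|^2$ on $B_1$.

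We can therefore solve $\bar\partial\sigma=\bar\partial\chi\wedge f\,dz$ on $Y$ with $\int|\sigma|^2e^{-k\rho-\eta}\le C\|f\|_1^2$. Near $x$, the form $\sigma$ is holomorphic and $e^{-\eta}\ge c|z-x|^{-2n-2}$. So $\sigma$ vanishes to second order at $x$, and $s=\chi f\,dz-\sigma$ proves the claim.

The claim and the Ohsawa–Takegoshi theorem give $\log\mathcal K(x)\ge m\rho_{p,\delta}(x)-C$. The mean value inequality on a ball of radius $m^{-1/\alpha}$, together with (C3), gives the upper bound.

For the second inequality, let $f$ maximize $|f(x)|$ subject to $\|f\|_1=1$. Then $|f(x)|^2\ge\mathcal K(x)$, and $f$ is orthogonal to the holomorphic functions that vanish at $x$. Put $\ell=g_b-g_b(x)$. It follows that $\bar\ell f$ is orthogonal to all holomorphic functions. Thus $\bar\ell f$ is the solution of $\bar\partial\sigma=f\,\bar\partial\bar\ell$ of least norm, and (C2) gives $\|\ell f\|_1^2\le C/m$.

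Applying the claim to $\ell f$, we get $s\in\mathcal H_k$ with $s(x)=0$, $ds(x)=f(x)\,dg_b$ and $\|s\|^2\le C/m$. The Levi form of $\log\mathcal K$ on a vector $\zeta$ at $x$ is
$$\mathcal K(x)^{-1}\sup\{|ds(\zeta)|^2: s(x)=0,\ \|s\|=1\}.$$
It is therefore at least $C^{-1}m|dg_b(\zeta)|^2$ for every $b$. ∎

For a model $(q,g)$, let $e^Q$ be the Bergman kernel of $\mathbb C^n$ with weight $q$. All polynomials are square integrable, so $Q$ satisfies the hypotheses of Lemma 2. Put $\mu=EQ$. Let $F$ be the time-one Moser map from $Q$ to $\frac14Q(2\cdot z)$, followed by dilation by $2$.

**Lemma 4.** *The following hold.*

1. *Locally uniformly, $4^{-j}\mu(2^j\cdot z)\to2q(z)$.*
2. *We have $\mu\circ F=4\mu$, and $\mu\ge c|z|^2$ near $0$.*
3. *We have $F(0)=0$ and $DF(0)=2\,\mathrm{id}$.*
4. *We have $Q=|w|^2+Q'(y)$ and $F(w,y)=(2w,F'(y))$.*

*Proof.* Lemma 3 applies to the model with $k=1$ and $\delta$ arbitrarily large, since $q$ is homogeneous. It gives $4^{-j}Q(2^j\cdot z)\to q(z)$ locally uniformly. These functions are convex along dilation orbits, so their derivatives along $E$ converge too. This is (1).

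The identity in (2) follows from Lemma 2. By rotation invariance, $Q=Q(0)+\sum_dH_d+O(|z|^3)$, where $H_d$ is a positive Hermitian form in the coordinates of degree $d$. This gives the inequality in (2).

The Moser flow fixes $0$. Its linearization is a positive scalar on the coordinates of degree $d$, and at time one it carries $H_d$ to $4^{d-1}H_d$. The scalar is therefore $2^{1-d}$, which proves (3). Finally, (4) holds because the Bergman kernel of a product is the product of the kernels. ∎

**Lemma 5.** *In the chart of scale $\varepsilon=k^{-1/2}$, we have $\log\mathcal K=Q+O(\varepsilon^{1/8})$ in $C^r(B_R)$, for all fixed $r$ and $R$.*

*Proof.* Put $T=\varepsilon^{-1/4}$. By (C1) at scale $T\varepsilon$, we have $|\rho_{p,\varepsilon}-q|\le C\varepsilon T^3=C/T$ on $B_T$. So the Bergman kernel $\mathcal K_T$ of $B_T$ with weight $\rho_{p,\varepsilon}$ agrees with the one for $q$ up to a factor $1+O(1/T)$. Both are bounded on $B_R$, and $\mathcal K\le\mathcal K_T$.

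Let $f$ be holomorphic on $B_T$ with norm one. Let $\chi$ be a fixed cutoff function of $g(T^{-1}\cdot z)$, supported in $B_T$ and equal to $1$ on $B_{T/2}$. By (C2) at scale $T\varepsilon$,
$$dd^c\rho_{p,\varepsilon}\ge cT^2\,dd^c|g(T^{-1}\cdot z)|^2\quad\text{on }B_T.$$
Hence there is $\sigma$ with $\|\sigma\|\le C/T$ such that $\chi f\,dz-\sigma\in\mathcal H_k$. As $\sigma$ is holomorphic on $B_{2R}$, it is $O(1/T)$ on $B_R$. Thus $\mathcal K=\mathcal K_T+O(1/T)$ on $B_R$.

The same argument applies to the model, so $\mathcal K=e^Q+O(\varepsilon^{1/4})$ on $B_R$. The kernels are locally uniformly bounded sums of squared moduli of holomorphic functions, so all their derivatives are locally uniformly bounded. Interpolation between $C^0$ and $C^{2r}$ on a larger ball finishes the proof. ∎

### 4.2 Construction of the homeomorphism

Fix a smooth volume form $dV$ on $Y$, taking Lebesgue measure in case (A). Define weights on $L$ by
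$$\varphi_j=4^{-j}\log(\mathcal B_{4^j}/dV),\qquad\omega_j=dd^c\varphi_j.$$

In a chart of scale $\delta$, the logarithm of the density of $dV$ has bounded derivatives. In case (A) it is pluriharmonic, and in case (P) its Levi form is bounded by $C\,dd^c|g|^2$. Put $m_j=4^j\delta^2$. For large $m_j$, Lemma 3 gives on $B_{1/2}$
$$\omega_j\ge c\,\delta^2dd^c|g|^2,\qquad \operatorname{osc}(\varphi_{j+1}-\varphi_j)\le C\delta^2\,\frac{\log m_j}{m_j}. \tag{4.1}$$

In case (P), compactness shows that $\omega_j$ is Kähler for all $j$ from some $j_0$ on. In case (A), $\varphi_j$ equals $4^{-j}Q(2^j\cdot z)$ up to a constant, where $Q$ belongs to the model $\rho$, and we take $j_0=0$. We put $\varphi=\varphi_{j_0}$.

During the time interval $[j,j+1]$, run the Moser flow from $\varphi_j$ to $\varphi_{j+1}$. This gives diffeomorphisms $\Theta_t$ of $Y$, for $t\ge j_0$, with $\Theta_j^*\omega_j=dd^c\varphi$.

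**Lemma 6.** *Let $\delta$ be small and $m_j$ large. Suppose that, in the chart of scale $\delta$, a trajectory meets $B_{1/4}$ at some time $\ge j$. Then it lies in $B_{1/2}$ at all times $\ge j$. The image of this part of the trajectory under $g$ has length at most $Cm_j^{-1/4}$.*

*Proof.* Consider a piece of the trajectory that lies in $B_{1/2}$ and is traversed within $[i,i+1]$. By (2.1) and (4.1), its image has length at most $C(\log m_i/m_i)^{1/2}\le Cm_i^{-1/4}$. The sum over $i\ge j$ is at most $Cm_j^{-1/4}$. For large $m_j$, this is less than the distance from $g(B_{1/4})$ to $g(\partial B_{1/2})$. ∎

**Lemma 7.** *The maps $\Theta_j$ converge locally uniformly to a homeomorphism $\Theta\colon Y\to Y$.*

*Proof.* We first show that trajectories starting in a compact set remain in a compact set. This needs proof only in case (A). There $(E\varphi_j)\circ\Theta_j=E\varphi$ by Lemma 2. The functions $E\varphi_j$ increase under dilation and converge to $2\rho$ by Lemma 4(1). So their sublevel sets are bounded uniformly in $j$, as required.

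Cover such a compact set by finitely many sets $\psi_p(\delta\cdot B_{1/4})$ and apply Lemma 6. Since $g$ is finite, a connected subset of $B_{1/2}$ with small image under $g$ has small diameter. Therefore $\Theta_j$ converges locally uniformly to a continuous map $\Theta$.

In case (A) we have $2\rho\circ\Theta=E\varphi$, so $\Theta$ is proper. For $p\in Y$, the points $\Theta_j^{-1}(p)$ remain in a compact set, and any accumulation point is mapped to $p$. So $\Theta$ is surjective.

It remains to prove injectivity. Let $\Theta(x)=p$, and let $z_j$ be the position of $\Theta_j(x)$ in the chart of scale $2^{-j}$ at $p$. Apply Lemma 6 with $\delta=A2^{-j}$ for a large constant $A$. It gives $\|z_j\|\le A/2$ for all large $j$.

Let $F_j$ be the map $\Theta_{j+1}\circ\Theta_j^{-1}$, written in the charts of scales $2^{-j}$ and $2^{-j-1}$. Then $z_{j+1}=F_j(z_j)$. Put $\beta=\min(1/8,d_1,\dots,d_n)$, using the degrees of the model at $p$. In the chart of scale $2^{-j}$, Lemma 5 gives, up to additive constants,
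$$4^j\varphi_j=Q+O(2^{-\beta j}),\qquad 4^j\varphi_{j+1}=\tfrac14Q(2\cdot z)+O(2^{-\beta j})$$
in $C^r$ on compact sets. The Moser flow is unchanged when both weights are multiplied by the same positive number. Hence
$$F_j=F+O(2^{-\beta j})\quad\text{in $C^2$ on compact sets.} \tag{4.2}$$

By Lemma 4(2), $\mu(z_{j+1})=4\mu(z_j)+O(2^{-\beta j})$. A bounded solution of this recursion satisfies $\mu(z_j)=O(2^{-\beta j})$. Thus
$$|z_j|=O(2^{-\beta j/2}). \tag{4.3}$$

Now let $x'$ be a second preimage of $p$, with positions $z_j'$. Both sequences tend to $0$. By (4.2) and Lemma 4(3), we have $|z_{j+1}-z'_{j+1}|\ge\frac32|z_j-z_j'|$ for large $j$. This forces $z_j=z_j'$, and so $x=x'$. ∎

We put $\Phi=\Theta^{-1}$. In case (A), the identity $(E\varphi)\circ\Phi=2\rho$ has just been proved. The equivariance in Theorem 3 holds because the weights $\varphi_j$ are invariant.

### 4.3 Regularity along the strata

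The following lemma completes the proof of Theorem 3.

**Lemma 8.** *For each stratum $S$, the map $\Phi|_S$ is $C^1$ and pulls $dd^c\varphi$ back to $dd^c(\rho|_S)$.*

*Proof.* Fix $p\in S$ and keep the notation of Lemma 7. Put
$$G_j(z)=\Theta_j^{-1}\big(\psi_p(2^{-j}\cdot z)\big),\qquad\Lambda_j=2^jDG_j(z_j).$$
Then $G_j(z_j)=\Phi(p)$ and $G_j=G_{j+1}\circ F_j$.

*Step 1: the candidate derivative.* By (4.2) and (4.3), $\Lambda_j=\Lambda_{j+1}(\mathrm{id}+O(2^{-\beta j/2}))$. So $\Lambda_j$ converges to an isomorphism $\Lambda\colon\mathbb C^n\to T_{\Phi(p)}Y$. Each $\Lambda_j$ is continuous in $p$ and the convergence is locally uniform, so $\Lambda$ is continuous in $p$.

Since $4^jG_j^*dd^c\varphi\to dd^cQ$, we have $\Lambda^*dd^c\varphi=(dd^cQ)_0$. On $\{y=0\}$ this form is $dd^c|w|^2$. By (C1), that is also the value of $dd^c(\rho|_S)$ at $p$. It therefore suffices to prove that
$$\Phi(\psi_p(w,0))=\Phi(p)+\Lambda(w,0)+o(|w|) \tag{4.4}$$
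in a chart around $\Phi(p)$.

*Step 2: locating nearby trajectories.* Fix a small $\theta>0$. For small $w\ne0$, put $p'=\psi_p(w,0)$ and choose $j$ with $\theta/2<2^j|w|\le\theta$. Let $z_l'$ be the position of $\Theta_l(\Phi(p'))$ in the chart of scale $2^{-l}$ at $p$. We claim that
$$z_j'=(2^jw,0)+o(1)\quad\text{as }w\to0. \tag{4.5}$$

Lemma 6 with $\delta=A2^{-j}$ shows that $z_j'$ is bounded, and that
$$|g(2^{-i}\cdot z'_{j+i})-g(2^jw,0)|\le C2^{-i/2}\qquad(i\ge0).$$
Pass to a subsequence along which $2^jw\to w_*$ and $z_j'\to z_*$. By (4.2), $z'_{j+i}\to F^i(z_*)$ for each $i$. Hence $2^{-i}\cdot F^i(z_*)\to(w_*,0)$ as $i\to\infty$.

By Lemma 4(4), $z_*=(w_*,y_*)$ for some $y_*$. By Lemma 4(1) and (2),
$$\mu(z_*)=\lim_i4^{-i}\mu(F^i(z_*))=2|w_*|^2.$$
On the other hand, $\mu(z_*)=2|w_*|^2+EQ'(y_*)$, and $EQ'$ is positive away from $0$. So $y_*=0$, which proves (4.5).

*Step 3: returning to a fixed scale.* Choose a small ball $U$ about $0$ and an index $l_0$ such that, for $l\ge l_0$, the map $F_l^{-1}$ sends $U$ into itself with Lipschitz constant $2/3$. For small $\theta$ and $w$, both $z_j$ and $z_j'$ lie in $U$. Consequently
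$$|z_l'-z_l|\le2\theta(2/3)^{j-l}\qquad(l_0\le l\le j).$$

Put $D_l=2^{-l}\Lambda_l(z_l'-z_l)$. The maps $\Lambda_l^{\pm1}$ are bounded, so Taylor's formula for $F_l$ gives $|D_{l+1}-D_l|\le C|z_l'-z_l|\,|D_l|$. It follows that $D_{l_0}=D_j+O(\theta|D_j|)$.

By (4.3) and (4.5), $D_j=\Lambda(w,0)+o(|w|)$. Taylor's formula for $G_{l_0}$ gives $\Phi(p')-\Phi(p)=D_{l_0}+O(|D_{l_0}|^2)$. Altogether,
$$\Phi(p')-\Phi(p)=\Lambda(w,0)+O(\theta|w|)+o(|w|).$$
The implied constant does not depend on $\theta$. Letting $\theta\to0$ proves (4.4). ∎

## 5 Orbifold criteria

*Proof of Theorem 1.* By Proposition 1, case (A) of Theorem 3 applies to the cover $\mathbb C^n\to V/\!\!/G$. Let $\Xi$ be the time-one Moser map from $\varphi$ to $|z|^2$, which exists by Lemma 2. The homeomorphism $\Xi\circ\Phi$ is $\Gamma$-equivariant and restricts to a $C^1$ symplectic embedding on each stratum. The $\Gamma$-isotropy is locally constant along the strata, so $\Xi\circ\Phi$ descends to a symplectic homeomorphism $M_0\to\mathbb C^n/\Gamma$. Finally,
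$$2\rho=(E\varphi)\circ\Phi=(E|z|^2)\circ\Xi\circ\Phi,\qquad E|z|^2=2\sum_a d_a|z_a|^2.\qquad∎$$

*Proof of Theorem 2.* Apply Proposition 1 and case (P) of Theorem 3. Then compose with the Moser map between the cohomologous Kähler forms $dd^c\varphi$ and $\omega$. ∎

**Corollary 1.** *Suppose $\mathbb C[V]^G$ is a polynomial ring with generators of degrees $d_1,\dots,d_n$. Then $M_0$ is symplectically homeomorphic to $\mathbb C^n$, by a map taking $\{|v|\le1\}$ onto the ellipsoid $\sum d_a|z_a|^2\le1$.*

This applies to the weights $[-1,1,m]$ of [8], with degrees $2$ and $m+1$. For finite $K$, it is a symplectic form of the Chevalley–Shephard–Todd theorem: the quotient of $\mathbb C^n$ by a unitary reflection group is symplectically homeomorphic to $\mathbb C^n$.

**Corollary 2.** *Every linear symplectic quotient of real dimension at most four is symplectically homeomorphic to a linear symplectic orbifold.*

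*Proof.* If $\dim V/\!\!/G\le1$, the quotient is normal and hence smooth. In dimension two it is a finite quotient of $\mathbb C^2$ by Gurjar's theorem [9]. ∎

**Corollary 3.** *For a unitary torus representation, the following are equivalent.*

1. *The representation is simplicial in the sense of* [8].
2. *$M_0$ is homeomorphic to a symplectic orbifold.*
3. *$M_0$ is symplectically homeomorphic to a linear symplectic orbifold.*

*Proof.* A simplicial affine toric variety has finite quotient singularities, so (1) implies (3) by Theorem 1. Clearly (3) implies (2). That (2) implies (1) is [8, Theorem 3]. ∎

By the local normal form of [23], Theorem 1 also applies near any point of a symplectic quotient of a Hamiltonian $K$-manifold, provided the GIT quotient of the symplectic slice has finite quotient singularities.

## 6 A counterexample in dimension 6

For tori, $M_0$ is homeomorphic to a symplectic orbifold only if $V/\!\!/G$ is an orbifold. We show that this fails for general compact groups.

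**Proposition 2.** *There is a compact group $K\subset\mathrm U_8$ whose symplectic quotient is homeomorphic to $\mathbb R^6$, while $\mathbb C^8/\!\!/G$ does not have finite quotient singularities.*

*Proof.* Let $V$ consist of quadruples $(v_0,v_1,v_2,v_3)$ of vectors in $\mathbb C^2$. Let $K$ be generated by:

- the diagonal $\mathrm{SU}_2$;
- the torus that multiplies $v_1,v_2,v_3$ by unit scalars with product one;
- the group $S_3$ permuting $v_1,v_2,v_3$;
- the scalar $\sqrt{-1}$.

The $\mathrm{SL}_2$-invariants are generated by the determinants $p_{ij}=\det(v_i,v_j)$, subject to the Plücker relation. Among them, the torus invariants are generated by
$$\ell_1=p_{01}p_{23},\quad\ell_2=p_{02}p_{31},\quad\ell_3=p_{03}p_{12},\quad A=p_{01}p_{02}p_{03},\quad B=p_{23}p_{31}p_{12}.$$
The relations are $\ell_1+\ell_2+\ell_3=0$ and $AB=\ell_1\ell_2\ell_3$.

The scalar $\sqrt{-1}$ fixes the $\ell_i$ and negates $A$ and $B$. Its invariants therefore form a free $\mathbb C[\ell]$-module on $1$ and the positive powers of $A^2$ and of $B^2$. The group $S_3$ fixes $A^2$ and $B^2$. It acts on the span of the $\ell_i$ by permutations twisted by the sign, which is again its reflection representation. The basic invariants of this representation are
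$$e=\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1,\qquad\Delta=\prod_{i<j}(\ell_i-\ell_j).$$

Putting $a=A^2$ and $b=B^2$, the formula for the discriminant of a cubic gives
$$V/\!\!/G=\{27ab+\Delta^2+4e^3=0\}\subset\mathbb C^4.$$
This is a cone over the Brieskorn manifold $\Sigma(2,2,2,3)$, which is homeomorphic to $S^5$ [2]. Hence $M_0$ is homeomorphic to $\mathbb R^6$. The vertex is an isolated singular point with simply connected link, so it is not a finite quotient singularity [19]. ∎

We do not know whether this quotient is symplectically homeomorphic to $\mathbb C^3$. A converse of Theorem 1 would require an invariant of symplectic homeomorphisms that distinguishes the two spaces.

## References

1. Bierstone E., Milman P., Semianalytic and subanalytic sets, *Publ. Math. IHÉS* **67** (1988), 5–42.
2. Brieskorn E., Examples of singular normal complex spaces which are topological manifolds, *Proc. Nat. Acad. Sci. USA* **55** (1966), 1395–1397.
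3. Bulois M., Lehn C., Lehn M., Terpereau R., Towards a symplectic version of the Chevalley restriction theorem, *Compos. Math.* **153** (2017), 647–666.
4. Chen X., Ou J., Symplectic aspects of polar actions, arXiv:1701.07985.
5. Demailly J.-P., Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète, *Ann. Sci. École Norm. Sup.* **15** (1982), 457–511.
6. Demailly J.-P., Regularization of closed positive currents and intersection theory, *J. Algebraic Geom.* **1** (1992), 361–409.
7. Donaldson S., Sun S., Gromov–Hausdorff limits of Kähler manifolds and algebraic geometry, *Acta Math.* **213** (2014), 63–106.
8. Farsi C., Herbig H.-C., Seaton C., On orbifold criteria for symplectic toric quotients, *SIGMA* **9** (2013), 032.
9. Gurjar R.V., On a conjecture of C.T.C. Wall, *J. Math. Kyoto Univ.* **31** (1991), 1121–1124.
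10. Harada M., Kaveh K., Integrable systems, toric degenerations and Okounkov bodies, *Invent. Math.* **202** (2015), 927–985.
11. Heinzner P., Huckleberry A., Loose F., Kählerian extensions of the symplectic reduction, *J. Reine Angew. Math.* **455** (1994), 123–140.
12. Herbig H.-C., Schwarz G.W., Seaton C., When is a symplectic quotient an orbifold?, *Adv. Math.* **280** (2015), 208–224.
13. Lerman E., Montgomery R., Sjamaar R., Examples of singular reduction, in *Symplectic Geometry*, London Math. Soc. Lecture Note Ser. **192**, 1993, 127–155.
14. Lerman E., Tolman S., Hamiltonian torus actions on symplectic orbifolds and toric varieties, *Trans. Amer. Math. Soc.* **349** (1997), 4201–4230.
15. Luna D., Slices étales, *Mém. Soc. Math. France* **33** (1973), 81–105.
16. Moser J., On the volume elements on a manifold, *Trans. Amer. Math. Soc.* **120** (1965), 286–294.
17. Ohsawa T., Takegoshi K., On the extension of $L^2$ holomorphic functions, *Math. Z.* **195** (1987), 197–204.
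18. Perutz T., Hamiltonian handleslides for Heegaard Floer homology, in *Proceedings of Gökova Geometry-Topology Conference 2007*, 2008, 15–35.
19. Prill D., Local classification of quotients of complex manifolds by discontinuous groups, *Duke Math. J.* **34** (1967), 375–386.
20. Reifenberg E.R., Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, *Acta Math.* **104** (1960), 1–92.
21. Schwarz G.W., The topology of algebraic quotients, in *Topological Methods in Algebraic Transformation Groups*, Progr. Math. **80**, 1989, 135–151.
22. Sjamaar R., Holomorphic slices, symplectic reduction and multiplicities of representations, *Ann. of Math.* **141** (1995), 87–129.
23. Sjamaar R., Lerman E., Stratified symplectic spaces and reduction, *Ann. of Math.* **134** (1991), 375–422.
24. Tian G., On a set of polarized Kähler metrics on algebraic manifolds, *J. Differential Geom.* **32** (1990), 99–130.
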